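\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{arrows,automata}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{\mathbb R}
\newcommand\M{\mathcal M}
\newcommand\Lc{\mathcal L}
\newcommand\0{\mathbf 0}
\newcommand\1{\mathbf 1}
\newcommand\transp[1]{\,{}^t\!{#1}}
\newcommand\abs[1]{\left|#1\right|}
\newcommand\defi[1]{\textbf{#1}}
\tikzset{every state/.style={minimum size=0pt}}

\title{An elementary proof of Mercat's rationality criterion for invariant densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mercat showed that the invariant density of a finite extension of the additive Euclidean algorithm consists of rational fractions exactly when the dual domains are finite unions of intervals, up to null sets. He also showed that this is decidable and that the density can be computed. We give a short elementary proof of this theorem, which needs no complex analysis, no boundary automaton and no ergodicity criterion. We also obtain in a few lines his construction of densities containing prescribed quadratic numbers, with a single interval as the domain of each state.
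\end{abstract}

\tableofcontents

\section{Introduction}

The additive Euclidean algorithm subtracts the smaller coordinate of a vector of $\R_+^2$ from the larger one. A finite extension of it, or win-lose graph on two letters, also updates the state of a finite automaton according to which coordinate was smaller. Its invariant density is sometimes a rational fraction and sometimes an infinite series. Section~\ref{sec:exs} shows both behaviors.

In~\cite{AN} and~\cite{AL}, invariant densities are obtained by integrating over the domain of a natural extension. Panti~\cite{Panti} studies the shape of such domains for Farey-type maps, and Siukaev~\cite{Siukaev} looks for them by labeling a dual graph. In~\cite{Mercat}, Mercat gives procedures to find them in any dimension. These procedures can fail, and we do not discuss them. For two letters he obtains a complete result \cite[Proposition~5.4 and Subsection~5.4]{Mercat}: the density is a countable sum of rational fractions, it is rational if and only if the domains are finite unions of intervals up to null sets, and an algorithm decides this and computes the fractions.

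We know of no proof of this result other than the original one. It discards a null part of each domain by Fougeron's criterion~\cite{Fougeron}. It then builds an automaton for the boundary of the remaining part, by complementation, product with an automaton of adjacent intervals, projection and pruning. Finally it continues the density holomorphically, and shows by contour integrals that each boundary point gives a singularity.

We use the same domains and the same integral, but we never construct the boundary of a general domain. The proof has three short steps.
\begin{itemize}
    \item A word that compresses the set of states as much as possible gives an interval on which every domain is full or empty.
    \item If the density is rational, the moments of the domain give a linear recurrent sequence. The indicator function of the domain can then jump only at the roots of a polynomial.
    \item A repetition in a sequence of subsets of states makes the domain locally self-similar. So it suffices to inspect two intervals for each first repetition.
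\end{itemize}
The analytic tools are Lebesgue's density theorem, Weierstrass' approximation theorem, and the fact that a function with zero weak derivative on an interval is constant. Our aim is a simple proof, and we claim no gain in running time.

The ingredients have their own history. The words of the first step are the magic words of symbolic dynamics (see \cite[Section~9.1]{LM} and~\cite{MacDonald}), and composing maps backward until the image stabilizes is the idea of coupling from the past (see~\cite{PW}, and~\cite{Yano} for automata that do not synchronize). The link between jumps and recurrences of moments is classical, see for example~\cite{Batenkov}. Milchior~\cite{Milchior} solves a decision problem close to that of the third step, for automata reading real numbers in an integer base. We use no theorem from these works.

Section~\ref{sec:settings} fixes the notation. In Section~\ref{sec:main} we state and prove the theorem, including a precise form of the uniqueness asserted in~\cite{Mercat}. Two examples are worked out in Section~\ref{sec:exs}. Finally, Section~\ref{sec:quadratic} gives the construction from quadratic numbers.

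\section{Settings} \label{sec:settings}

We write $\lambda$ for the Lebesgue measure and $\chi_E$ for the indicator function of a set $E$. All sets and functions are measurable.

\subsection{Win-lose graphs}

Our two letters are the matrices
\[
    \0 = \begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix}, \qquad
    \1 = \begin{pmatrix} 1 & 0 \\ 1 & 1 \end{pmatrix},
\]
and a word also stands for the product of its letters. The empty word is $\varepsilon$.

A \defi{win-lose graph on two letters} is a finite nonempty set $S$ of states with, for each state $i$ and each letter $a$, an edge $i \xrightarrow{a} a \cdot i$. (States with only one outgoing edge are covered by Remark~\ref{rem:one}.) Words act on the left:
\[
    a_1 \dots a_n \cdot i = a_1 \cdot (a_2 \cdots (a_n \cdot i)).
\]
The \defi{continued fraction algorithm} of the graph is
\[
    F(x,i) = (\transp{a}^{-1}x,\ a \cdot i) \quad \text{for } x = (x_0,x_1) \in \transp{a}\,\R_+^2 .
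\]
An \defi{invariant density} is a family $(g_i)_{i \in S}$ of non-negative, almost everywhere finite functions on $\R_+^2$, homogeneous of degree $-2$, such that almost everywhere
\begin{equation} \label{eq:density}
    g_j(x) = \sum_{i \xrightarrow{a} j} g_i(\transp{a}\,x) \qquad (j \in S).
\end{equation}

\subsection{Intervals and expansions}

We identify $t \in [0,1]$ with the half-line through $y_t = (1-t,t)$. Words then act on $[0,1]$ by increasing homographies, with $\0(t) = t/(1+t)$ and $\1(t) = 1/(2-t)$. Put $I_w = w([0,1])$. This interval has rational endpoints, and it splits into $I_{w\0}$ on the left and $I_{w\1}$ on the right. If $p$ and $q$ are the column sums of $w$, then
\begin{equation} \label{eq:derivative}
    w'(t) = \frac{1}{\abs{w y_t}_1^2} = \frac{1}{((1-t)p + tq)^2}, \qquad \lambda(I_w) = \frac{1}{pq}.
\end{equation}
Appending $\0$ or $\1$ to $w$ turns $(p,q)$ into $(p,p+q)$ or $(p+q,q)$ respectively. So $\lambda(I_w)$ tends to $0$ as the length of $w$ grows.

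The \defi{expansion} of an irrational $t \in [0,1]$ is the infinite word whose prefixes $w$ satisfy $t \in I_w$. It is not eventually constant, since the points $w(0)$ and $w(1)$ are rational. The expansion of $w(t)$ is $w$ followed by that of $t$.

The next lemma is a classical argument, going back to Knopp~\cite{Knopp}.

\begin{lemma} \label{lem:zoom}
If $E \subseteq [0,1]$ has positive measure, then $\sup_w \lambda(w^{-1}(E)) = 1$. In particular, the expansion of almost every point contains every finite word.
\end{lemma}

\begin{proof}
Take an irrational density point of $E$. Infinitely many prefixes $w$ of its expansion end with $\0\1$. For these, $q \le p \le 2q$, so $\max w' \le 4 \min w'$ and
\[
    1 - \lambda(w^{-1}(E)) \le 4\,\frac{\lambda(I_w \setminus E)}{\lambda(I_w)} \longrightarrow 0 .
\]
If $E$ is the set of points whose expansion avoids a word $u$, then every $w^{-1}(E)$ is disjoint from $I_u$. Hence this set is null.
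\end{proof}

\subsection{Densities from domains}

Subsets $(E_i)_{i \in S}$ of $[0,1]$ are \defi{domains} if
\begin{equation} \label{eq:domains}
    E_j = \biguplus_{i \xrightarrow{a} j} a(E_i) \qquad (j \in S),
\end{equation}
where equality and disjointness hold up to null sets. For $E \subseteq [0,1]$ and $x_0,x_1 > 0$, let
\[
    f_E(x) = \int_E \frac{dt}{(y_t|x)^2} = \int_E \frac{dt}{((1-t)x_0 + tx_1)^2}.
\]
The change of variable~\eqref{eq:derivative} and a direct integration give
\begin{equation} \label{eq:rules}
    f_{w(E)}(x) = f_E(\transp{w}\,x), \qquad
    f_{[\alpha,\beta]}(x) = \frac{\beta - \alpha}{(y_\alpha|x)(y_\beta|x)} .
\end{equation}
By the first formula, $(f_{E_i})_{i \in S}$ is an invariant density whenever $(E_i)_{i \in S}$ are domains.

\section{Invariant densities on two letters} \label{sec:main}

In this section we fix a win-lose graph on two letters. For an irrational $t \in [0,1]$ with expansion $a_1a_2\dots$, and for $i \in S$, put
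\[
    R(t) = \bigcap_{n \ge 0} a_1 \dots a_n \cdot S, \qquad
    D_i = \{ t \mid i \in R(t) \}, \qquad f_i = f_{D_i}.
\]
Apart from rational points, $D_i$ is the limit set of the domain language of~\cite{Mercat}. A strongly connected component of the graph is \defi{terminal} if no edge leaves it.

\begin{thm}[Mercat] \label{thm:main}
The following statements hold.
\begin{enumerate}
    \item The sets $(D_i)_{i \in S}$ are domains, and $(f_i)_{i \in S}$ is a nonzero invariant density. Each $f_i$ is the countable sum of rational fractions~\eqref{eq:series}.
    \item For each state $i$, the function $f_i$ is a rational fraction if and only if $D_i$ agrees with a finite union of intervals up to a null set.
    \item An algorithm decides whether this is the case. If it is, the algorithm computes $f_i$ and the intervals, whose endpoints are rational or quadratic.
    \item Outside the terminal components, $f_i = 0$. Up to null sets, every invariant density is obtained from $(f_i)$ by multiplying by a constant on each terminal component, and every family of domains is obtained from $(D_i)$ by emptying the domains of some terminal components.
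\end{enumerate}
In particular, if there is only one terminal component, then the invariant density is unique up to a constant, and the non-trivial domains are unique.
\end{thm}

Parts 1, 2 and 3 are proved in Subsections~\ref{ss:magic} to~\ref{ss:algo}. They do not depend on part~4, which is proved in Subsection~\ref{ss:unique}.

\subsection{Domains from magic words} \label{ss:magic}

Let $r$ be the least cardinality of a set $w \cdot S$. A word $w$ is \defi{magic} if $\abs{w \cdot S} = r$, and $w \cdot S$ is then a \defi{minimal image}. Let $\M$ be the set of minimal images. By minimality, any word containing a magic word is magic.

\begin{lemma} \label{lem:R}
The map $R$ has the following properties.
\begin{enumerate}
    \item[(a)] $R(w(t)) = w \cdot R(t)$ for every word $w$ and every irrational $t$.
    \item[(b)] If $w$ is magic, then $R(t) = w \cdot S$ for every irrational $t \in I_w$.
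    \item[(c)] Almost every $t$ lies in $I_w$ for some magic $w$, and so $R(t) \in \M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The finite sets $a_1 \dots a_n \cdot S$ decrease with $n$, so they equal $R(t)$ for large $n$. This gives (a). They cannot decrease further once they have $r$ elements, which gives (b). Lemma~\ref{lem:zoom} gives (c).
\end{proof}

For almost every $t$ and each letter $a$, both $R(t)$ and $R(a(t)) = a \cdot R(t)$ have $r$ elements. So $a$ maps the first set bijectively onto the second, which means that
\[
    \chi_{D_j}(a(t)) = \sum_{i \,:\, a \cdot i = j} \chi_{D_i}(t) \qquad (j \in S).
\]
This is equation~\eqref{eq:domains} on $I_a$. Thus the $D_i$ are domains. They are not all null, since $\sum_i \chi_{D_i} = r$ almost everywhere.

Let $W$ be the set of magic words with no magic proper prefix. By (c), the intervals $I_w$ with $w \in W$ partition $[0,1]$ up to a null set. By (b) and~\eqref{eq:rules},
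\begin{equation} \label{eq:series}
    f_i(x) = \sum_{w \in W,\ i \in w \cdot S} \frac{1}{(\transp{w}\,x)_0\,(\transp{w}\,x)_1} .
\end{equation}
The index set is recognized by a finite automaton, which remembers the map $S \to S$ induced by the word read so far and stops at the first magic prefix. Part~1 is proved.

\subsection{Rationality from moments} \label{ss:moments}

Part 2 has nothing to do with graphs: it holds for every measurable set.

\begin{prop} \label{prop:moments}
Let $E \subseteq [0,1]$. Then $f_E$ is a rational fraction if and only if $E$ agrees with a finite union of intervals up to a null set.
\end{prop}

\begin{proof}
The condition is sufficient by~\eqref{eq:rules}. Conversely, for $\abs{z} < 1$ we have
\begin{equation} \label{eq:moments}
    f_E(1,1-z) = \int_E \frac{dt}{(1-tz)^2} = \sum_{n \ge 1} c_n z^{n-1},
    \quad \text{where } c_n = \int_E (t^n)'\,dt .
\end{equation}
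If $f_E$ is rational, these coefficients satisfy a linear recurrence. That is, there is a nonzero real polynomial $P = \sum_k p_k t^k$ with $\sum_k p_k c_{n+k} = 0$ for all large $n$. After multiplying $P$ by a power of $t$, this holds for all $n \ge 0$. Therefore
\[
    \int_E (P\psi)'\,dt = 0
\]
for every polynomial $\psi$. By Weierstrass' theorem applied to $\psi'$, the same is true for every $\psi \in C^1([0,1])$.

Let $J \subseteq [0,1]$ be an open interval without roots of $P$. Taking $\psi = \phi/P$, we get $\int \chi_E\,\phi' = 0$ for every smooth $\phi$ with compact support in $J$. So $\chi_E$ has zero weak derivative on $J$, and is almost everywhere constant there. Since $P$ has finitely many roots, the result follows.
\end{proof}

\subsection{A finite criterion} \label{ss:lasso}

Fix a state $i$, and write $\chi = \chi_{D_i}$ and $T_w = \{ j \in S \mid w \cdot j = i \}$. Then $T_{wv}$ is the preimage of $T_w$ under $v$, and Lemma~\ref{lem:R}(a) reads
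\begin{equation} \label{eq:T}
    \chi(w(t)) = 1 \iff R(t) \cap T_w \ne \emptyset .
\end{equation}
In particular, the function $\chi \circ w$ depends only on the set $T_w$.

Read an infinite word and stop the first time the sets $T_w$ of its prefixes repeat, say $T_{uv} = T_u$ with $v \neq \varepsilon$. We call a pair $(u,v)$ obtained in this way a \defi{lasso}. As $uv$ has length at most $2^{\abs{S}}$, there are finitely many lassos, and their intervals $I_u$ cover $[0,1]$.

The \defi{margins} of a lasso are the two parts of $I_u$ on either side of $I_{uv}$, namely $u([0,v(0)])$ and $u([v(1),1])$. A margin may be a single point. The intervals $I_{v^n}$ shrink to the unique fixed point $\eta$ of $v$ in $[0,1]$, and we call $u(\eta)$ the \defi{center} of the lasso. It is rational or quadratic, because $y_\eta$ is a Perron eigenvector of the integer matrix $v$.

\begin{prop} \label{prop:lasso}
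The set $D_i$ agrees with a finite union of intervals up to a null set if and only if $\chi$ is almost everywhere constant on each margin of each lasso. In that case, for each lasso $(u,v)$, the function $\chi$ is almost everywhere constant on each side of the center in $I_u$.
\end{prop}

\begin{proof}
Let $(u,v)$ be a lasso. We have $T_{uv^n} = T_u$, hence $\chi \circ uv^n = \chi \circ u$, for all $n \ge 0$. Let $J = [0,v(0)]$. The consecutive intervals
\[
    uv^n(J) = [uv^n(0),\ uv^{n+1}(0)], \qquad n \ge 0,
\]
fill the part of $I_u$ to the left of the center, and on each of them $\chi$ is a copy of its restriction to the left margin $u(J)$.

If $\chi$ is almost everywhere constant on this margin, it is therefore so on the whole left part. If not, there are infinitely many intervals with disjoint interiors on which $\chi$ is not almost everywhere constant, which is impossible for a finite union of intervals. The same holds on the right, with $J = [v(1),1]$. We conclude because the finitely many $I_u$ cover $[0,1]$.
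\end{proof}

\subsection{The decision algorithm} \label{ss:algo}

Call a word $w$ \defi{full} if $T_w$ meets every minimal image, and \defi{void} if it meets none. By Lemma~\ref{lem:R}, the set $R(t)$ is almost always a minimal image, and each minimal image occurs on a set of positive measure. So by~\eqref{eq:T}, $w$ is full exactly when $\chi = 1$ almost everywhere on $I_w$, and void exactly when $\chi = 0$ almost everywhere on $I_w$.

The left margin of $(u,v)$ is tiled by the intervals $I_{up\0}$ such that $p\1$ is a prefix of $v$. The right margin is tiled by the $I_{up\1}$ such that $p\0$ is a prefix of $v$. A margin with no tile is a point. Hence Propositions~\ref{prop:moments} and~\ref{prop:lasso} justify the following algorithm, which proves part~3.

\begin{itemize}
    \item List the subsets of $S$ that can be reached from $S$ by applying letters. Those of least cardinality form $\M$.
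    \item List the lassos, by exploring each branch of the binary tree of words until $T_w$ repeats.
    \item For each margin, test whether the words of its tiles are all full or all void. If some test fails, $f_i$ is not a rational fraction.
    \item Otherwise, cut $[0,1]$ at the center and at the endpoints of $I_u$, for every lasso $(u,v)$. Each piece lies on one side of the center in some $I_u$. Keep it if the tiles of the margin on that side are full. The pieces $[\alpha_k,\beta_k]$ that are kept form $D_i$ up to a null set, and
    \[
        f_i(x) = \sum_k \frac{\beta_k - \alpha_k}{(y_{\alpha_k}|x)(y_{\beta_k}|x)} .
    \]
\end{itemize}

\subsection{Uniqueness} \label{ss:unique}

In this subsection we deduce part 4 from Lemma~\ref{lem:zoom}. The reasoning is the usual one for conservative ergodic maps (compare \cite[Section~1.5]{Aaronson}), and we give it in full.

Let $F$ act on half-lines, hence on $X = ([0,1] \setminus \mathbb Q) \times S$. View a homogeneous family $(g_i)$ as the function $g(t,i) = g_i(y_t)$ on $X$. By~\eqref{eq:derivative}, equation~\eqref{eq:density} becomes $\Lc g = g$, where $\Lc$ is the transfer operator, characterized by $\int (\Lc g)\,\phi = \int g\,(\phi \circ F)$ for $g,\phi \ge 0$. For a terminal component $C$, let $X_C$ be the set of points of $X$ whose state is in $C$. We work up to null sets.

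\begin{lemma} \label{lem:ergodic}
Let $C$ be a terminal component.
\begin{enumerate}
    \item[(a)] A non-null set $A \subseteq X$ with $F(A) \subseteq A$ contains $X_{C'}$ for some terminal component $C'$. This applies to $A = \{h > 0\}$ if $h \ge 0$ is nonzero and $\Lc h = h$.
    \item[(b)] If $h \ge 0$ is finite, vanishes outside $X_C$ and satisfies $\Lc h \le h$, then $\Lc h = h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $A_i \subseteq [0,1]$ be a fiber of $A$ of positive measure. For each word $w$ of length $n$, there is a state $j$ with $F^n(w(t),i) = (t,j)$ for all $t$, so that $w^{-1}(A_i) \subseteq A_j$. By Lemma~\ref{lem:zoom} and the finiteness of $S$, some $A_j$ has full measure. The same then holds at every state reachable from $j$. For the last assertion, note that $\Lc h$ is positive on $F(\{h>0\})$.

(b) Choose $B \subseteq X_C$ of positive measure on which $h$ is bounded. By (a), the points of $X_C$ whose orbit never meets $B$ form a null set. The preimages of this set are null too, so almost every orbit in $X_C$ meets $B$ infinitely often. On the other hand, for all $N$,
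\[
    \int (h - \Lc h) \sum_{n < N} \chi_B \circ F^n = \int_B (h - \Lc^N h) \le \int_B h < \infty .
\]
Letting $N \to \infty$ gives $h = \Lc h$.
\end{proof}

Let $g$ be an invariant density, and put $g_C = g\,\chi_{X_C}$. As no edge leaves $C$, we have $\Lc g_C \le g_C$, so $g_C$ is invariant by (b). Then $g - \sum_C g_C$ is invariant and vanishes on every $X_C$, so it is zero by (a).

This applies in particular to $f = (f_i)$. Each set $w \cdot S$ meets $C$, hence so does $R(t)$. Thus $f_C \ne 0$, and $f_C > 0$ on $X_C$ by (a).

For $c \ge 0$, the function $h = \min(g_C, cf_C)$ satisfies $\Lc h \le h$. By (b), $g_C - h$ is invariant, so by (a) the set $\{g_C > cf_C\}$ is null or equal to $X_C$. As $c$ is arbitrary, $g_C/f_C$ is constant on $X_C$.

Finally, let $(E_i)$ be domains. By what precedes, $f_{E_i} = 0$ outside the terminal components, and $f_{E_i} = c_C f_{D_i}$ for $i \in C$, with a constant $c_C$. By~\eqref{eq:moments}, the functions $\chi_{E_i}$ and $c_C\,\chi_{D_i}$ have the same moments, so they are equal almost everywhere. Since $f_C \neq 0$, this forces $c_C \in \{0,1\}$, and Theorem~\ref{thm:main} is proved.

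\begin{rem} \label{rem:one}
The general definition in~\cite{Mercat} allows states with a single outgoing edge, along which $x$ does not change. On a cycle of such states, any non-negative function homogeneous of degree $-2$ gives an invariant density, so uniqueness requires that there be no such cycle. We can then bypass these states. Equations~\eqref{eq:density} and~\eqref{eq:domains} at the other states become those of the shortened graph, to which the theorem applies.

For a bypassed state $k$, let $U_a$ be the set of remaining states whose new edge $a$ replaces a path through $k$. The domain at $k$ is $D_k = \biguplus_a \biguplus_{i \in U_a} a(D_i)$. This union is disjoint because it is part of~\eqref{eq:domains} at the next remaining state, so the density at $k$ is $f_{D_k}$. Proposition~\ref{prop:moments} applies to $D_k$. So does the algorithm, separately on $I_{\0}$ and $I_{\1}$, since~\eqref{eq:T} holds with $T_{aw} = \{ j \mid w \cdot j \in U_a \}$.
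\end{rem}

\section{Examples} \label{sec:exs}

We run the algorithm on two graphs, with $i = s_1$. In both, the minimal images are all the singletons. So $w$ is full when $T_w = S$, and void when $T_w = \emptyset$.

\subsection{A rational density}

The following graph is Example~5.7 of~\cite{Mercat}.
\begin{center}
\begin{tikzpicture}[-stealth,node distance=2cm]
    \node[state] (a) {$s_1$};
    \node[state, right of=a] (b) {$s_2$};
    \node[state, right of=b] (c) {$s_3$};
    \draw (a) edge[loop left] node[left]{$\0$} (a)
          (a) edge[bend left] node[above]{$\1$} (b)
          (b) edge[bend left] node[below]{$\0$} (a)
          (b) edge[bend left] node[above]{$\1$} (c)
          (c) edge[bend left] node[below]{$\0$} (b)
          (c) edge[loop right] node[right]{$\1$} (c);
\end{tikzpicture}
\end{center}
We find $T_{\0} = \{s_1,s_2\}$, $T_{\1} = \emptyset$, $T_{\0\0} = S$ and $T_{\0\1} = \{s_1\} = T_\varepsilon$. The lassos $(\0\0,a)$ and $(\1,a)$ pass the test trivially. The only other one is $(\varepsilon,\0\1)$, whose left margin $I_{\0\0}$ is full and whose right margin $I_{\1}$ is void. The matrix $\0\1$ has Perron eigenvector $(\varphi,1)$ with $\varphi = (1+\sqrt5)/2$, so the center is $1/(1+\varphi)$. Hence $D_{s_1} = [0,1/(1+\varphi)]$ up to a null set, and
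\[
    f_{s_1}(x) = \frac{1}{x_0(\varphi x_0 + x_1)} .
\]

\subsection{A density that is not rational}

In the next graph, $\0$ sends both states to $s_1$ and $\1$ exchanges them.
\begin{center}
\begin{tikzpicture}[-stealth,node distance=2cm]
    \node[state] (a) {$s_1$};
    \node[state, right of=a] (b) {$s_2$};
    \draw (a) edge[loop left] node[left]{$\0$} (a)
          (a) edge[bend left] node[above]{$\1$} (b)
          (b) edge[bend left] node[below]{$\0,\1$} (a);
\end{tikzpicture}
\end{center}
The lasso $(\varepsilon,\1\1)$ has left margin $I_{\0} \cup I_{\1\0}$. The word $\0$ is full and $\1\0$ is void, so $f_{s_1}$ is not rational. Here $W = \{\1^n\0 \mid n \ge 0\}$, and~\eqref{eq:series} gives
\[
    f_{s_1}(x) = \sum_{n \ge 0} \frac{1}{(x_0 + 2nx_1)(x_0 + (2n+1)x_1)} .
\]

\section{Graphs with prescribed quadratic numbers} \label{sec:quadratic}

In \cite[Section~7]{Mercat}, given quadratic numbers are made to appear in a density by forming Boolean combinations of lexicographic languages and determinizing the mirror. In this section we read such a graph directly from the Markov partition cut out by the orbits of the numbers. As in~\cite{Mercat}, signs are changed so that the numbers are non-negative.

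\begin{prop}
Let $\Xi$ be a finite set of non-negative rational or quadratic numbers. One can construct a strongly connected win-lose graph on two letters in which each domain is a single interval up to a null set, and the half-line through $(\xi,1)$ is an endpoint of a domain for each $\xi \in \Xi$. In particular, the densities are rational fractions, and each form $\xi x_0 + x_1$ occurs in a denominator.
\end{prop}

\begin{proof}
Let $Q \subseteq [0,1]$ be the smallest set that contains $0$, $1$ and the points $1/(1+\xi)$, and such that $a(t) \in Q$ implies $t \in Q$ for every letter $a$ and every $t \in [0,1]$. It consists of the orbits of these points under the additive Euclidean algorithm. It is finite, because the continued fraction of a rational number terminates and that of a quadratic number is eventually periodic (Lagrange's theorem).

Take as states the components of $[0,1] \setminus Q$. For a state $J$ and a letter $a$, the interval $a(J)$ avoids $Q$, so it lies in a unique state, which we call $a \cdot J$. By induction, $w(J) \subseteq w \cdot J$ for every word $w$.

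Let $t$ be an irrational point of a state $K$. A long enough prefix $w$ of its expansion satisfies $I_w \subseteq K$, and then $w \cdot S = \{K\}$. So $K$ is reachable from every state, and $R(t) = \{K\}$. Thus the graph is strongly connected and $D_K = K$ up to a null set. Formula~\eqref{eq:rules} gives the densities.
\end{proof}

\begin{ex}
Take $\Xi = \{\sqrt2\}$. Under the Euclidean algorithm, the ratio of the coordinates of $(\sqrt2,1)$ follows the cycle
\[
    \sqrt2 \mapsto \sqrt2 - 1 \mapsto 1/\sqrt2 \mapsto \sqrt2 + 1 \mapsto \sqrt2 .
\]
We get five states, with the same endpoints as in \cite[Example~7.1]{Mercat}. For instance, the state between the ratios $\sqrt2$ and $\sqrt2+1$ has density
\[
    \frac{1}{(\sqrt2\,x_0 + x_1)((\sqrt2+1)x_0 + x_1)} .
\]
\end{ex}

\end{document}
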